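\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\makeatletter
\def\section{\@startsection{section}{1}%
  \z@{1.1\linespacing\@plus\linespacing}{.8\linespacing}%
  {\normalfont\Large\scshape\centering}}
\makeatother

\theoremstyle{plain}
\newtheorem*{MT*}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{remark}[prop]{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\gl}{\lambda}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{\mathbf{a}}
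\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}

\numberwithin{equation}{section}

\begin{document}
\title[A simple commutative Engel algebra]{A simple commutative Engel algebra\\ and Albert's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite dimensional commutative algebra, not necessarily
associative, over a field of characteristic $\ne 2$. Albert's problem, in
its various forms, asks whether $A$ must be solvable when its elements
satisfy a nilpotency condition.

We construct a \emph{simple} algebra of dimension $14$ in which all
multiplication operators are nilpotent. Thus the Engel form of Albert's
problem has a negative answer. The construction gives, in every dimension
$n\ge 14$, a quadratic homogeneous polynomial map with nilpotent Jacobian
matrix and linearly independent components. This settles the homogeneous
dependence problem in the one degree in which it was open.

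In the positive direction we prove that if the identity $x^2x^2=0$ holds
strictly in $A$, then $A$ is solvable. Hence the original, power
associative, form of Albert's problem has a positive answer for nilindex
four, in all dimensions.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All algebras below are commutative, but not necessarily associative. They
are defined over a field $\ff$ with $\operatorname{char}\ff\ne2$. For an
element $x$ of an algebra $A$ we write $L_x$ for the operator
$y\mapsto xy$, and we put
\[
x^1=x,\quad x^{k+1}=xx^k,\qquad\qquad x^{[0]}=x,\quad x^{[k+1]}=x^{[k]}x^{[k]}.
\]
As in \cite{se}, an identity holds \emph{strictly} in $A$ if it holds in
every scalar extension of $A$.

\begin{Def}\label{def nil}
Let $A$ be an algebra.
\begin{enumerate}
\item
$A$ is \emph{solvable} if the series $A^{(0)}=A$,
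$A^{(k+1)}=A^{(k)}A^{(k)}$ reaches $0$.
\item
$A$ is a \emph{nilalgebra} if there is $n$ such that, for all $x\in A$,
every product of $n$ or more copies of $x$ is $0$, whatever the bracketing.
The least such $n$ is the \emph{nilindex} of $A$.
\item
$A$ is an \emph{Engel algebra} if there is $n$ such that $L_x^n=0$, for all
$x\in A$.
\end{enumerate}
\end{Def}

The structure theory of power associative algebras rests on idempotents.
For example, Segev \cite{se} proved that a strictly power associative
algebra which is generated by half-axes is a Jordan algebra. The finite
dimensional power associative algebras that this theory cannot reach, those
with no nonzero idempotent, are the nilalgebras. Albert \cite{a}
conjectured that they are nilpotent. Suttles \cite{su} found a
counterexample of dimension $5$ and nilindex $4$. His algebra is solvable,
and the question became the following one, which we list together with its
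two standard variants, numbered as in Umirbaev \cite[\S4]{u}.

\medskip
\noindent
\textbf{Albert's problem.}
\emph{Must a finite dimensional commutative algebra $A$ be solvable if}
\begin{itemize}
\item[(I)] \emph{$A$ is a power associative nilalgebra} \cite[Problem 1.1]{dn}?
\item[(II)] \emph{$A$ is a nilalgebra}?
\item[(III)] \emph{$A$ is an Engel algebra}?
\end{itemize}
\medskip

In characteristic $0$ every nilalgebra is an Engel algebra, by Gerstenhaber
\cite{g}. The known results are positive. With restrictions on the
characteristic, (I) holds in dimension at most $9$ (see \cite{qg}), (II)
holds in dimension at most $7$ \cite{gf2}, and (III) holds when $L_x^3=0$
\cite{ch,gf1}.

Our main theorem answers (III) in the negative.

\begin{MT*}
Let $E$ be the commutative algebra over $\ff$ with the $14$ basis vectors
\[
\bs,\ \bp,\qquad \bu_i,\ \bq_i,\ \br_i,\ \ba_i,\ \bb_i,\ \be_i\quad(i=1,2),
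\]
whose nonzero products of basis vectors are, up to the order of the factors,
\[
\begin{array}{lll}
\bs\bs=2\bp,&\bs\bu_i=\bq_i,&\bu_i\bu_i=2\br_i,\\[2pt]
\bu_i\bp=-\bs\bq_i=\ba_i,\quad&\bu_i\bq_i=-\bs\br_i=\bb_i,\quad&\bu_i\ba_i=-\bs\bb_i=\be_i,
\end{array}
\]
\begin{align*}
\bq_i\bb_i&=-\br_i\ba_i=\bu_i\be_i=\bs,\\
\bp\bb_2&=-\bq_2\ba_2=\bs\be_2=\bu_1,\\
\bp\bb_1&=-\bq_1\ba_1=\bs\be_1=-\bu_2.
\end{align*}
Then
\begin{itemize}
\item[$(i)$] $L_x^{14}=0$, and hence $x^{15}=0$, for all $x\in E$.
\item[$(ii)$] $E$ is simple.
\end{itemize}
In particular, $E$ is a finite dimensional Engel algebra which is not solvable.
\end{MT*}

Problem (III) is also a problem of affine algebraic geometry. Let
$H=(H_1,\dots,H_n)$ be a polynomial map whose components are homogeneous of
degree $d$ in $n$ variables, and suppose that its Jacobian matrix $JH$ is
nilpotent. The \emph{homogeneous dependence problem}
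\cite[Problem 7.1.5]{e} asks whether $H_1,\dots,H_n$ must be linearly
dependent. The answer is trivially yes for $d=1$, and de Bondt \cite{b1,b2}
showed that it is no for every $d\ge3$. The case $d=2$ remained open, and
in characteristic $0$ it is equivalent to (III), by \cite[Theorem 1]{u}. We
deduce the Main Theorem from its solution.

\begin{thm}\label{thm map}
Over every field, including fields of characteristic $2$, and for every
$n\ge14$, there is a quadratic homogeneous map $H=(H_1,\dots,H_n)$ in $n$
variables such that
\begin{enumerate}
\item $JH$ is nilpotent.
\item $H_1,\dots,H_n$ are linearly independent.
\end{enumerate}
\end{thm}

\noindent
Theorem \ref{thm map} is proven in \S2, and the Main Theorem in \S3. In \S4
we show that the map in dimension $14$ has a nonzero periodic point. This
answers the three problems at the end of \cite{u}, already in degree $2$.
We also give an example in which $JH$ is symmetric.

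Our last theorem, proven in \S5, goes in the opposite direction.

\begin{thm}\label{thm four}
Let $A$ be a finite dimensional commutative algebra in which the identity
$x^2x^2=0$ holds strictly. Then $A$ is solvable. If $|\ff|>3$, it is enough
that the identity holds in $A$.

In particular, if $|\ff|>3$, then problems {\rm(I)} and {\rm(II)} have a
positive answer for nilindex at most $4$, in every dimension.
\end{thm}

The first assertion was conjectured by Guzzo and Behn \cite{gb}, who proved
it in dimension at most $7$. Nilindex $4$ is the first nilindex at which a
finite dimensional power associative nilalgebra need not be a Jordan
algebra, and it is the nilindex of Suttles' example. As far as we know,
solvability for this nilindex was known only under further hypotheses, such
as a bound on the dimension \cite{es,qg}.

\begin{remark}
We do not settle (I) or (II) for nilindex at least $5$. Although
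$x^{15}=0$ in $E$, the algebra $E$ is neither power associative nor a
nilalgebra in the sense of Definition \ref{def nil}; see Corollary
\ref{cor plenary}. The Main Theorem does show that (I) and (II) cannot be
proven from the nilpotency of the operators $L_x$ alone. We do not know the
least dimension of a counterexample to (III).
\end{remark}

We end the introduction with the sources of the construction. The
$3\times3$ nilpotent matrix in Lemma \ref{lem N} is the one underlying
Suttles' algebra, and Umirbaev \cite[\S4]{u} suggested that example as a
starting point. The idea of replacing the parameters of a nilpotent matrix
by invariants comes from de Bondt's examples \cite{b1}. There the
replacement raises the degree of the map. Our new ingredient is Lemma
\ref{lem key}, which carries out such a replacement in degree $2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of Theorem \ref{thm map}}
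%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All computations in this section take place in the polynomial ring over
$\zz$ in the $14$ variables
\[
s,\ p,\qquad u_i,\ q_i,\ r_i,\ a_i,\ b_i,\ e_i\quad(i=1,2).
\]
We write $x$ for the column of these variables, and we index the components
of a polynomial map by the variables.

\begin{Def}\label{def H}
For $i=1,2$ put
\[
S_i:=pb_i-q_ia_i+se_i,\qquad U_i:=q_ib_i-r_ia_i+u_ie_i.
\]
Let $H$ be the quadratic homogeneous map with components
\[
\begin{array}{lll}
H_s=U_1+U_2,&H_{u_1}=S_2,&H_{u_2}=-S_1,\\[3pt]
H_p=s^2,&H_{q_i}=su_i,&H_{r_i}=u_i^2,\\[3pt]
H_{a_i}=u_ip-sq_i,\quad&H_{b_i}=u_iq_i-sr_i,\quad&H_{e_i}=u_ia_i-sb_i.
\end{array}
\]
\end{Def}

\begin{notation}\label{not hat}
Let $v$ be the column $(s,u_1,u_2)^t$, and let $y$ be the column of the
other $11$ variables. For each entry $c$ of $y$ set $\hat c:=c-H_c$. Thus
\[
\begin{array}{lll}
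\hat p=p-s^2,&\hat q_i=q_i-su_i,&\hat r_i=r_i-u_i^2,\\[3pt]
\hat a_i=a_i-(u_ip-sq_i),\ &\hat b_i=b_i-(u_iq_i-sr_i),\ &\hat e_i=e_i-(u_ia_i-sb_i).
\end{array}
\]
We write $\hat y$ for the column of these $11$ polynomials, and we set
\[
P_i:=\hat e_i+\hat q_i^{\,2}-\hat p\,\hat r_i\qquad(i=1,2).
\]
\end{notation}

The point of the next lemma is that the \emph{same} polynomial $P_i$ in
$\hat y$ occurs in parts (2) and (3).

\begin{lemma}\label{lem key}
For $i=1,2$ we have
\begin{enumerate}
\item
$a_i=\hat a_i+u_i\hat p-s\hat q_i$ \ and \ $b_i=\hat b_i+u_i\hat q_i-s\hat r_i$.
\item
$S_i=P_i\,s+(\hat p\,\hat b_i-\hat q_i\hat a_i)$.
\item
$U_i=P_i\,u_i+(\hat q_i\hat b_i-\hat r_i\hat a_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We omit the index $i$.
\medskip

\noindent
(1):\quad We have
\[
u\hat p-s\hat q=up-us^2-sq+s^2u=up-sq,
\]
and likewise $u\hat q-s\hat r=uq-sr$. Now use the definition of $\hat a$
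and $\hat b$.
\medskip

\noindent
(2):\quad Substituting $p=\hat p+s^2$ and $q=\hat q+su$ gives
\[
S=\hat pb-\hat qa+s\big(e-(ua-sb)\big)=\hat pb-\hat qa+s\hat e.
\]
By (1),
\begin{align*}
\hat pb-\hat qa
&=\hat p(\hat b+u\hat q-s\hat r)-\hat q(\hat a+u\hat p-s\hat q)\\
&=\hat p\hat b-\hat q\hat a+s(\hat q^{\,2}-\hat p\hat r).
\end{align*}
These two equalities give (2).
\medskip

\noindent
(3):\quad Substituting $q=\hat q+su$ and $r=\hat r+u^2$ gives
\[
U=\hat qb-\hat ra+u\big(e-(ua-sb)\big)=\hat qb-\hat ra+u\hat e.
\]
By (1),
\begin{align*}
\hat qb-\hat ra
&=\hat q(\hat b+u\hat q-s\hat r)-\hat r(\hat a+u\hat p-s\hat q)\\
&=\hat q\hat b-\hat r\hat a+u(\hat q^{\,2}-\hat p\hat r),
\end{align*}
and (3) follows.
\end{proof}

\begin{lemma}\label{lem N}
There is a column $g(\hat y)$ of three polynomials in $\hat y$ such that
\[
\begin{pmatrix}H_s\\ H_{u_1}\\ H_{u_2}\end{pmatrix}=N(\hat y)\,v+g(\hat y),
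\qquad\text{where}\quad
N(\hat y):=\begin{pmatrix}0&P_1&P_2\\ P_2&0&0\\ -P_1&0&0\end{pmatrix}.
\]
Furthermore, $\det(I-N(\hat y))=1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem key}(2\&3), the polynomials
\[
H_s-(P_1u_1+P_2u_2),\qquad H_{u_1}-P_2s,\qquad H_{u_2}+P_1s
\]
are polynomials in $\hat y$. This is the first assertion. Expanding along
the first row we get $\det(I-N(\hat y))=1-P_1P_2+P_2P_1=1$.
\end{proof}

\begin{prop}\label{prop nilpotent}
We have $(JH)^{14}=0$.
\end{prop}
\begin{proof}
Define polynomial maps $\Phi$ and $\Psi$ by
\[
\Phi(v,y):=(v,\hat y),\qquad
\Psi(v,y):=\big((I-N(y))v-g(y),\ y\big).
\]
Here $N(y)$ and $g(y)$ arise from $N(\hat y)$ and $g(\hat y)$ by removing
all hats. By Notation \ref{not hat} and Lemma \ref{lem N},
\begin{equation}\label{eq factor}
x-H(x)=\Psi(\Phi(x)).
\end{equation}

Order the variables as follows: first $s,u_i$, then $p,q_i,r_i$, then
$a_i,b_i$, and last $e_i$. For each entry $c$ of $y$, the polynomial $H_c$
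involves only variables that precede $c$. Hence $J\Phi$ is unitriangular.
The matrix $J\Psi$ is block triangular, with diagonal blocks $I-N(y)$ and
$I$. So $\det J\Psi=1$, by Lemma \ref{lem N}. Applying the chain rule to
\eqref{eq factor} we obtain the polynomial identity
\[
\det(I-JH(x))=1.
\]
The entries of $JH(x)$ are linear forms. Replacing $x$ by $tx$, with $t$ a
new variable, therefore gives $\det(I-tJH(x))=1$. Hence the characteristic
polynomial of $JH(x)$ is $t^{14}$, and the Cayley--Hamilton theorem
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm map}]
For $n=14$ take the map $H$ of Definition \ref{def H}, over the given
field. Part (1) is Proposition \ref{prop nilpotent}. Every component of $H$
is a nonempty sum of distinct monomials with coefficients $\pm1$, and no
monomial occurs in two components. This gives (2).

For $n>14$ add variables $z_1,\dots,z_{n-14}$, and components
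$H_{z_1}=p^2$ and $H_{z_j}=z_{j-1}^2$, for $j>1$. The new Jacobian matrix
is block triangular. One diagonal block is the old Jacobian matrix and the
other is strictly triangular, so (1) holds. The new monomials are distinct,
and they do not occur in the old components, so (2) holds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of the Main Theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $H$ denotes the map of Definition \ref{def H}. We identify $E$
with $\ff^{14}$, so that $s$ is the coordinate of $\bs$, $p$ is the
coordinate of $\bp$, and so on.

\begin{lemma}\label{lem table}
For all $x,w\in E$ we have $x^2=2H(x)$ and $xw=JH(x)\,w$.
\end{lemma}
\begin{proof}
The first equality is a comparison of the table in the Main Theorem with
Definition \ref{def H}. A monomial $\pm c\,c'$ of $H_d$, with $c\ne c'$,
corresponds to the product $\mathbf{c}\mathbf{c}'=\pm\mathbf{d}$, and a
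monomial $c^2$ of $H_d$ corresponds to $\mathbf{c}\mathbf{c}=2\mathbf{d}$.
Linearizing, we get $xw=H(x+w)-H(x)-H(w)=JH(x)\,w$.
\end{proof}

Thus $JH(x)$ is the matrix of $L_x$, and part $(i)$ of the Main Theorem
follows from Proposition \ref{prop nilpotent}. For part $(ii)$ we need two
lemmas.

\begin{lemma}\label{lem ideal 1}
Every nonzero ideal $M$ of $E$ contains an element whose coordinates
$s,u_1,u_2$ are not all $0$.
\end{lemma}
\begin{proof}
Suppose that these three coordinates vanish on $M$, and let $x\in M$. Since
$xE\subseteq M$, Lemma \ref{lem table} shows that all partial derivatives
of $H_s$ and of $H_{u_1}$ vanish at $x$. Now
\[
H_s=\sum_{i=1}^2(q_ib_i-r_ia_i+u_ie_i),\qquad H_{u_1}=pb_2-q_2a_2+se_2.
\]
Up to sign, the nonzero partial derivatives of $H_s$ are the twelve
coordinates $u_i,q_i,r_i,a_i,b_i,e_i$. The coordinates $p$ and $s$ are
partial derivatives of $H_{u_1}$. Hence $x=0$, and so $M=0$.
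\end{proof}

\begin{lemma}\label{lem ideal 2}
Every nonzero ideal $M$ of $E$ contains $\bs$.
\end{lemma}
\begin{proof}
Let $x\in M$ be as in Lemma \ref{lem ideal 1}. The table gives
\[
x\be_1=u_1\bs-s\bu_2,\qquad x\be_2=u_2\bs+s\bu_1.
\]
If $s=0$, then one of these elements is a nonzero multiple of $\bs$. If
$s\ne0$, we compute
\[
(x\be_2)\be_1=s\bs-u_2\bu_2,\qquad
((x\be_2)\be_1)\be_1=-s\bu_2,\qquad
(((x\be_2)\be_1)\be_1)\be_2=-s\bs.
\]
In both cases $\bs\in M$.
\end{proof}

We can now prove part $(ii)$ of the Main Theorem. Let $M$ be a nonzero
ideal of $E$. By Lemma \ref{lem ideal 2}, $\bs\in M$. Hence $M$ contains
\begin{gather*}
\bu_1=\bs\be_2,\quad \bu_2=-\bs\be_1,\quad 2\bp=\bs\bs,\quad \bq_i=\bs\bu_i,\quad 2\br_i=\bu_i\bu_i,\\
\ba_i=-\bs\bq_i,\quad \bb_i=-\bs\br_i,\quad \be_i=-\bs\bb_i.
\end{gather*}
So $M=E$. Since $EE\ne0$, the algebra $E$ is simple. In particular $EE=E$,
and $E$ is not solvable.\qed

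\begin{remark}
There are simple Engel algebras of dimension $12m+2$, for every $m\ge1$.
Indeed, let the index $i$ run from $1$ to $2m$ in Definition \ref{def H},
and put $H_s=\sum_iU_i$, $H_{u_{2j-1}}=S_{2j}$ and $H_{u_{2j}}=-S_{2j-1}$.
Lemma \ref{lem key} is unchanged, and the determinant in Lemma \ref{lem N}
becomes $1-\sum_j(P_{2j-1}P_{2j}-P_{2j}P_{2j-1})=1$. The proofs of
Proposition \ref{prop nilpotent} and of the lemmas of this section then
carry over.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences of the construction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Umirbaev \cite[Problems 1--3]{u} asked the following three questions.
\begin{itemize}
\item[$(a)$]
Does the generic element of a finite dimensional Engel algebra generate a
solvable algebra?
\item[$(b)$]
In such an algebra, does every element $x$ satisfy $x^{[k]}=0$, for some $k$?
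\item[$(c)$]
If $G$ is a polynomial map with $G(0)=0$ and $JG$ nilpotent, is some iterate
of $G$ equal to $0$?
\end{itemize}
He posed them for operations of any arity and for maps of any degree. We
show that they fail already for commutative algebras and quadratic maps.
Note that a quadratic map $G$ with $JG$ nilpotent has at most one fixed
point, because $x-G(x)$ is invertible by Wang's theorem \cite{w}.

\begin{prop}\label{prop periodic}
The element $w_0:=\bs+\br_1+\be_1$ is a periodic point of $H$, of period $6$.
\end{prop}
\begin{proof}
Put
\[
\begin{array}{lll}
w_0=\bs+\br_1+\be_1,\quad&w_1=\bp-\bu_2-\bb_1,\quad&w_2=\br_2-\ba_2+\bu_2,\\[3pt]
w_3=\bs+\br_2-\be_2,&w_4=\bp-\bu_1-\bb_2,&w_5=\br_1-\ba_1-\bu_1.
\end{array}
\]
Omitting the products that are $0$, we have
\begin{align*}
w_0^2&=\bs\bs+2\bs\be_1+2\bs\br_1=2w_1,&
w_1^2&=\bu_2\bu_2-2\bu_2\bp-2\bp\bb_1=2w_2,\\
w_2^2&=-2\br_2\ba_2+\bu_2\bu_2-2\bu_2\ba_2=2w_3,&
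w_3^2&=\bs\bs-2\bs\be_2+2\bs\br_2=2w_4,\\
w_4^2&=\bu_1\bu_1-2\bu_1\bp-2\bp\bb_2=2w_5,&
w_5^2&=-2\br_1\ba_1+\bu_1\bu_1+2\bu_1\ba_1=2w_0.
\end{align*}
By Lemma \ref{lem table}, $H(w_j)=w_{j+1}$, with indices modulo $6$.
\end{proof}

\begin{cor}\label{cor plenary}
We have $w_0^{[k]}\ne0$, for all $k$. Hence
\begin{enumerate}
\item questions $(a)$, $(b)$ and $(c)$ have negative answers;
\item $E$ is not a nilalgebra, and it is not power associative.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition \ref{prop periodic}, no iterate of $H$ vanishes at $w_0$.
This answers $(c)$. By Lemma \ref{lem table}, $w_0^{[k]}$ is a nonzero
multiple of $w_k$, with $k$ read modulo $6$. This answers $(b)$, and shows
that $E$ is not a nilalgebra. If the generic element $x$ generated a
solvable algebra, then $x^{[k]}=0$ would be an identity of $E$, for some
$k$. This answers $(a)$. Finally, if $E$ were power associative, we would
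have $w_0^{[4]}=w_0^{16}=0$, by part $(i)$ of the Main Theorem.
\end{proof}

The dependence problem in degree $2$ fails for gradient maps as well. We
obtain this by the usual doubling of the variables.

\begin{cor}\label{cor hessian}
Assume that $-1$ is a square in $\ff$. Then there is a cubic form in $28$
variables over $\ff$ whose Hessian matrix is nilpotent and whose partial
derivatives are linearly independent.
\end{cor}
\begin{proof}
Give $\ff^{14}\oplus\ff^{14}$ the bilinear form
$\beta((x,z),(x',z'))=x^tz'+z^tx'$, and let $f(x,z):=z^tH(x)$. The gradient
of $f$ with respect to $\beta$ is
\[
\big(H(x),\ JH(x)^tz\big).
\]
Its Jacobian matrix is block triangular, with diagonal blocks $JH(x)$ and
$JH(x)^t$, so it is nilpotent. Since $-1$ is a square, $\beta$ has an
orthonormal basis. In that basis this Jacobian matrix is the Hessian matrix
of $f$.

A linear relation among the partial derivatives of $f$ has the form
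\[
c^tH(x)+z^tJH(x)\,d=0,\qquad\text{with }c,d\in\ff^{14}.
\]
Setting $z=0$ gives $c=0$, as the components of $H$ are linearly
independent. Then $Ed=0$, by Lemma \ref{lem table}. Since $E$ is simple,
$d=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The proof of Theorem \ref{thm four}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $A$ is a finite dimensional commutative algebra satisfying
the identity $x^2x^2=0$. We assume that either $|\ff|>3$, or the identity
holds strictly. These hypotheses pass to subalgebras of $A$.

\begin{lemma}\label{lem lin}
For all $x,y,z\in A$ we have
\begin{enumerate}
\item $x^2(xy)=0$.
\item $x^2(yz)=-2(xy)(xz)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extending scalars if necessary, we may assume that $|\ff|>3$. For $t\in\ff$,
\[
0=(x+ty)^2(x+ty)^2=4t\,x^2(xy)+t^2\big(2x^2y^2+4(xy)^2\big)+4t^3\,y^2(xy).
\]
Taking three distinct nonzero values of $t$, we see that all three
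coefficients vanish. The first coefficient gives (1). The second gives
$x^2y^2=-2(xy)^2$, and linearizing this at $y$ in the direction $z$ gives (2).
\end{proof}

\begin{notation}
For a linear functional $\gl$ on $A$, let $B_\gl$ be the symmetric bilinear
form
\[
B_\gl(y,z):=\gl(yz).
\]
We denote its radical by $\Rad B_\gl$ and its rank by $\rk B_\gl$.
\end{notation}

\begin{lemma}\label{lem rank}
Let $\gl$ be a linear functional on $A$, let $x\in A$, and define
$\mu(y):=\gl(x^2y)$. If $\mu\ne0$, then $\rk B_\mu<\rk B_\gl$.
\end{lemma}
\begin{proof}
Let $K:=\ker\mu$. This is a hyperplane of $A$, and it contains
$\Rad B_\gl$, because $\mu=B_\gl(x^2,\cdot\,)$. Hence the restriction of
$B_\gl$ to $K$ has rank at most
\[
\dim K-\dim\Rad B_\gl=\rk B_\gl-1.
\]
By Lemma \ref{lem lin}(1), $L_x$ maps $A$ into $K$. By Lemma \ref{lem lin}(2),
\[
B_\mu(y,z)=\gl\big(x^2(yz)\big)=-2B_\gl(L_xy,L_xz).
\]
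So $B_\mu$ is the pullback under $L_x\colon A\to K$ of the restriction of
$-2B_\gl$ to $K$. Its rank is therefore at most $\rk B_\gl-1$.
\end{proof}

\begin{prop}\label{prop not perfect}
If $A\ne0$, then $AA\ne A$.
\end{prop}
\begin{proof}
Suppose that $AA=A$. Among all nonzero linear functionals on $A$, choose
$\gl$ with $\rk B_\gl$ as small as possible. Since $AA=A$, we have
$B_\gl\ne0$, so $\Rad B_\gl$ is a proper subspace of $A$. Since
$2yz=(y+z)^2-y^2-z^2$, the squares span $AA=A$. Hence there is $x\in A$
with $x^2\notin\Rad B_\gl$. The functional $\mu(y)=\gl(x^2y)$ is then
nonzero, and $\rk B_\mu<\rk B_\gl$, by Lemma \ref{lem rank}. This
contradicts the choice of $\gl$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm four}]
Each $A^{(k)}$ is a subalgebra of $A$. By Proposition
\ref{prop not perfect}, $\dim A^{(k+1)}<\dim A^{(k)}$ whenever
$A^{(k)}\ne0$. Hence $A$ is solvable. The last assertion of the theorem
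follows, since a nilalgebra of nilindex at most $4$ satisfies $x^2x^2=0$.
\end{proof}

\end{document}
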